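# A short proof of the Asimow–Roth theorem in normed spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dewar proved that infinitesimal, local and continuous rigidity are equivalent for constant frameworks in any finite-dimensional normed space. We give a one-page proof that uses no Lie theory, no manifolds, and no inverse, implicit or constant rank theorem. A short supplement extends the equivalence to all regular frameworks, with no assumption on the norm.

## 1. The theorem

We use the definitions of [D1]. Let $X\ne0$ be a finite-dimensional real normed space and $G=(V,E)$ a finite simple graph. Give $X^V$ the norm $\|x\|=\max_v\|x_v\|$, and define the *rigidity map*
$$f:X^V\to\mathbb R^E,\qquad f(x)=(\|x_v-x_w\|)_{vw\in E}.$$
Isometries of $X$ act on $X^V$ coordinatewise, preserving distances and $f$. Fix $p\in X^V$ and put
$$C=f^{-1}(f(p)),\qquad O=\{gp: g\text{ is an isometry of }X\}\subseteq C.$$
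A *path through $p$* is a continuous map $\alpha:(-\delta,\delta)\to X^V$ with $\alpha(0)=p$.

A nonzero $z\in X$ is *smooth* if exactly one functional $\varphi_z$ of norm one satisfies $\varphi_z(z)=\|z\|$. Equivalently, the norm is differentiable at $z$, and then its derivative is $\varphi_z$ [R, Theorem 25.1]. Let $W$ be the set of *well-positioned* placements, those $x$ for which $x_v-x_w$ is smooth for every edge $vw$. At each $x\in W$ the map $f$ is differentiable, with
$$df(x)u=\big(\varphi_{x_v-x_w}(u_v-u_w)\big)_{vw\in E}.$$

A vector $u\in X^V$ is *trivial* if $u=\gamma'(0)$ for some path $\gamma$ through $p$ that lies in $O$ and is differentiable at $0$. For $p\in W$, the framework $(G,p)$ is

- **(i)** *infinitesimally rigid* if every $u\in\ker df(p)$ is trivial;
- **(ii)** *locally rigid* if $C$ and $O$ coincide in a neighbourhood of $p$;
- **(iii)** *continuously rigid* if every path through $p$ that lies in $C$ lies in $O$.

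It is *constant* if $p$ has an open neighbourhood in $X^V$ that is contained in $W$ and on which $\operatorname{rank}df$ is constant. It is *regular* if $p$ maximises $\operatorname{rank}df$ over $W$.

**Theorem 1** (Dewar [D1, Theorem 1.1]). *For a constant framework, (i), (ii) and (iii) are equivalent.*

## 2. Previous work and what is new

The Euclidean case is due to Asimow and Roth [AR]. Kitson and Power [KP] treated $\ell^q$ norms, and Kitson [K] treated polyhedral norms.

Dewar's proof of Theorem 1 compares two manifolds. The closed subgroup theorem makes the isometry group a Lie group, and its action is shown to be proper. The quotient manifold and orbit theorems then make $O$ a closed submanifold. The constant rank theorem makes $C$ a manifold near $p$. Finally, the two tangent spaces are compared.

The later proofs that I know keep this structure. In [D2, §3], Dewar combines the manifold structure of $O$ with the Lipschitz rank theorem of [BTV]. This gives a version of the equivalence when all Clarke generalised derivatives near $p$ have the same rank, and gives (i)⇒(ii)⇒(iii) for every $p\in W$. The recent Riemannian analogue [AH, §4] uses proper Lie group actions, the constant rank theorem and the slice theorem.

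**The new proof.** Section 3 shows that neither manifold is needed. About $O$ we use only that it is a closed orbit of distance-preserving maps. Inside $C$ we need only one curve at a time, and it need not be unique. Beyond elementary analysis, the proof uses two classical facts.

- **Mazur–Ulam theorem** [MU]. A surjective isometry of a real normed space is affine. (This is also used in [D1].)
- **Peano's theorem** [H, Chapter II]. If $\xi$ is a continuous vector field on an open set $U\subseteq\mathbb R^n$ and $p\in U$, then there is a $C^1$ curve $\alpha:(-\delta,\delta)\to U$ with $\alpha(0)=p$ and $\alpha'=\xi\circ\alpha$.

**An extension.** The rank hypothesis enters the proof at one point only. Changing that step gives a stronger statement, proved in Section 4.

**Theorem 2.** *Let $p\in W$, and suppose that $\operatorname{rank}df(x)\le\operatorname{rank}df(p)$ for all $x\in W$ near $p$. Then (i), (ii) and (iii) are equivalent. In particular, they are equivalent for every regular framework in every finite-dimensional normed space.*

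For regular frameworks this was known when the smooth points of $X$ form an open set ([D1]; see also [DHN, Theorem 2.1]). To my knowledge the general statement is new. Unlike the hypothesis in [D2], ours concerns only actual derivatives, and not convex combinations of their limits. On the other hand, [D2] also treats placements outside $W$, which we do not.

**Credit for ideas.** Normalising a sequence of equivalent placements to obtain an infinitesimal flex is a standard device in Euclidean rigidity. Nearest points of an orbit are used in [D2, §2.2] for a second-derivative test, together with the orbit's manifold structure. Our step (ii)⇒(iii) is a metric form of the connectedness argument in [D1]. Realising an infinitesimal flex by a path is the usual route to (iii)⇒(i); in [KP] the path comes from the rank theorem.

## 3. Proof of Theorem 1

We begin with two observations. Write $\rho(x)=\operatorname{dist}(x,O)$.

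**(a)** *$O$ is closed, and for each $q\in C$ there is $q'\in C$ with $\|q'-p\|=\rho(q')=\rho(q)$.*

The linear isometries of $X$ form a closed and bounded, hence compact, set $H$. By Mazur–Ulam, $O$ is the sum of the compact set $Hp$ and the subspace $\{(b,\dots,b):b\in X\}$, so it is closed. Hence $q$ has a nearest point $gp$ in $O$. Take $q'=g^{-1}q$.

**(b)** *$df$ is continuous on $W$.*

Let smooth points $z_k$ converge to a smooth point $z$. Every limit point of the bounded sequence $\varphi_{z_k}$ has norm one and takes the value $\|z\|$ at $z$, so it equals $\varphi_z$. Thus $\varphi_{z_k}\to\varphi_z$.

**(i)⇒(ii).** Suppose that (i) holds and (ii) fails, so that points of $C\setminus O$ accumulate at $p$. By (a), there are $q_k\in C$ with
$$0<t_k:=\|q_k-p\|=\rho(q_k)\to0.$$
Along a subsequence, the unit vectors $(q_k-p)/t_k$ converge to some $u$. Thus $q_k=p+t_ku+o(t_k)$, and
$$0=f(q_k)-f(p)=t_k\,df(p)u+o(t_k).$$
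So $u\in\ker df(p)$. By (i), there is a path $\gamma$ in $O$ with $\gamma(t)=p+tu+o(t)$. Then
$$t_k=\rho(q_k)\le\|q_k-\gamma(t_k)\|=o(t_k),$$
a contradiction.

**(ii)⇒(iii).** Choose $\varepsilon>0$ such that every $q\in C$ with $\|q-p\|<\varepsilon$ lies in $O$. By (a), $\rho$ takes no value in $(0,\varepsilon)$ on $C$. If $\alpha$ is a path through $p$ in $C$, then $\rho\circ\alpha$ is continuous and vanishes at $0$. By the intermediate value theorem it vanishes identically. Since $O$ is closed, $\alpha$ lies in $O$.

**(iii)⇒(i).** Let $u\in\ker df(p)$. Fix a basis of $X^V$, and choose rows of the matrix $df(p)$ that form a basis of its row space. Let $M(x)$ consist of the same rows of $df(x)$. By (b), these rows remain independent for $x$ near $p$. Since the rank is constant, $\ker M(x)=\ker df(x)$ there. Hence the vector field
$$\xi(x)=u-M(x)^{\mathsf T}\big(M(x)M(x)^{\mathsf T}\big)^{-1}M(x)u$$
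is continuous near $p$ and satisfies $df(x)\xi(x)=0$ and $\xi(p)=u$. (If the rank is zero, take $\xi\equiv u$.)

Peano's theorem gives a path $\alpha$ through $p$ with $\alpha'=\xi\circ\alpha$. By the chain rule $(f\circ\alpha)'=0$, so $\alpha$ lies in $C$. By (iii) it lies in $O$. Therefore $u=\alpha'(0)$ is trivial. ∎

This completes the proof of Theorem 1. The remaining two sections are supplements, and nothing above depends on them.

## 4. Proof of Theorem 2

Theorem 1 says nothing for some norms, as noted in [D2, §1.2]. For example, let $(a_k)$ be dense in the Euclidean unit circle, and give $\mathbb R^2$ the norm $\sum_k2^{-k}|\langle a_k,z\rangle|$. This norm is non-differentiable along every line $a_k^\perp$, so no framework with an edge is constant. Regular placements, however, always exist.

The proofs of (i)⇒(ii)⇒(iii) above used only $p\in W$. So it suffices, given $u\in\ker df(p)$, to construct a path $\alpha$ through $p$ in $C$ with $\alpha'(0)=u$. We use the change of variables from the classical proof of the rank theorem, and check the rank condition only almost everywhere.

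We need two standard facts about Lipschitz maps in finite dimensions [EG]. They are differentiable almost everywhere (Rademacher's theorem), and a Lipschitz map $\mathbb R^n\to\mathbb R^n$ sends null sets to null sets. The first, applied to the norm, shows that $X^V\setminus W$ is null. We also need the following mean value inequality.

**(c)** *Let $g$ be Lipschitz on an open ball $D$, let $h$ be a vector, and suppose that $\|dg(x)h\|\le c$ for almost all $x\in D$. Then $\|g(x+h)-g(x)\|\le c$ whenever $x,x+h\in D$.*

Indeed, by Fubini's theorem, for almost every such $x$ the bound holds at $x+sh$ for almost every $s\in[0,1]$. Integrating in $s$ proves the claim for these $x$, and continuity gives the rest.

**Constructing the path.** Put $F(x)=f(p+x)-f(p)$, $A=dF(0)$ and $W_0=W-p$. Choose a linear map $B:\mathbb R^E\to X^V$ with $ABA=A$, and define Lipschitz maps
$$R(x)=B(F(x)-Ax),\qquad \Phi(x)=x+R(x).$$
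Then $R(0)=0$ and $dR(0)=0$. By (b) and the hypothesis, there is $r>0$ such that
$$\|dR(x)\|\le\tfrac12\quad\text{and}\quad\dim\ker dF(x)\ge\dim\ker A\qquad(x\in W_0,\ \|x\|<3r).$$
By (c), $R$ is $\frac12$-Lipschitz on the ball $\|x\|<3r$.

For $\|y\|<r$, the map $x\mapsto y-R(x)$ is therefore a contraction of the closed ball $\|x\|\le2r$ into itself. Let $\Psi(y)$ be its fixed point, so that $\Phi(\Psi(y))=y$ and $\Psi(0)=0$. The identity $\Psi(y)=y-R(\Psi(y))$ shows first that $\Psi$ is $2$-Lipschitz, and then that $\Psi(y)=y+o(\|y\|)$. Thus, for small $|t|$,
$$\alpha(t)=p+\Psi(tu)$$
defines a path through $p$ with $\alpha'(0)=u$.

**The path lies in $C$.** The points $y$ with $\Psi(y)\notin W_0$ lie in the null set $\Phi(X^V\setminus W_0)$. So for almost every $y$ with $\|y\|<r$, we have $x=\Psi(y)\in W_0$ and $\Psi$ is differentiable at $y$. For such $y$, the chain rule gives $d\Psi(y)=d\Phi(x)^{-1}$.

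If $h\in\ker dF(x)$, then $d\Phi(x)h=h-BAh\in\ker A$. So $d\Phi(x)$ maps $\ker dF(x)$ injectively into $\ker A$. By the dimension inequality, it maps it onto $\ker A$. As $u\in\ker A$, we obtain $d\Psi(y)u\in\ker dF(x)$. That is,
$$d(F\circ\Psi)(y)\,u=0\qquad\text{for almost every }y\text{ with }\|y\|<r.$$
Now (c), with $h=tu$ and $c=0$, gives $F(\Psi(tu))=F(\Psi(0))=0$. Hence $\alpha$ lies in $C$. ∎

## 5. The other definition of a trivial flex

We have used the definition of triviality in [D1]. Some later papers, such as [D2], instead define trivial flexes as restrictions of infinitesimal isometries of $X$. The two notions agree by [D1]. We include a direct proof, so that neither convention requires the orbit theorem. It combines the nearest-point idea with von Neumann's classical limiting argument for closed matrix groups.

**Proposition 3.** *A vector $u\in X^V$ is trivial if and only if $u_v=Sp_v+b$ for all $v$, where $b\in X$ and $S$ is a linear map with $e^{tS}\in H$ for all $t\in\mathbb R$.*

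*Proof.* For "if", take $\gamma_v(t)=e^{tS}p_v+tb$.

Conversely, let $u=\gamma'(0)$ with $\gamma$ in $O$. Fix a vertex $a$ and subtract $p_a$, $u_a$ and $\gamma_a(t)$ from every coordinate of $p$, $u$ and $\gamma(t)$, respectively. This reduces the claim to the case $\gamma(t)\in Hp$. We may also assume $u\ne0$.

Take $t_k\downarrow0$ with $\gamma(t_k)\ne p$. Among the elements of $H$ sending $p$ to $\gamma(t_k)$, choose $L_k$ to minimise the operator norm $s_k=\|L_k-I\|>0$. Pass to a subsequence along which $L_k\to L$ and $(L_k-I)/s_k\to S$. Since $Lp=p$, minimality gives $s_k\le\|L_kL^{-1}-I\|\to0$.

Thus $L_k=I+s_kS+o(s_k)$, and so $e^{tS}=\lim_kL_k^{\lfloor t/s_k\rfloor}\in H$ for every $t$. If $Sp=0$, then $L_ke^{-s_kS}=I+o(s_k)$ also sends $p$ to $\gamma(t_k)$, contradicting minimality. Hence $Sp\neq0$. Normalising both sides of
$$t_ku+o(t_k)=\gamma(t_k)-p=s_kSp+o(s_k)$$
shows that $u$ is a positive multiple of $Sp$. Rescale $S$. ∎

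## References

[AH] M. Adrian-Himmelmann, *Intrinsic rigidity of bar-and-joint frameworks on Riemannian manifolds*, arXiv:2610.17004.

[AR] L. Asimow and B. Roth, *The rigidity of graphs*, Trans. Amer. Math. Soc. 245 (1978), 279–289; *The rigidity of graphs II*, J. Math. Anal. Appl. 68 (1979), 171–190.

[BTV] G. J. Butler, J. G. Timourian and C. Viger, *The rank theorem for locally Lipschitz continuous functions*, Canad. Math. Bull. 31 (1988).

[D1] S. Dewar, *Equivalence of continuous, local and infinitesimal rigidity in normed spaces*, arXiv:1809.01871.

[D2] S. Dewar, *Infinitesimal rigidity and prestress stability for frameworks in normed spaces*, arXiv:2109.14468.

[DHN] S. Dewar, J. Hewetson and A. Nixon, *Uniquely realisable graphs in analytic normed planes*, arXiv:2206.07426.

[EG] L. C. Evans and R. F. Gariepy, *Measure Theory and Fine Properties of Functions*, CRC Press, 1992.

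[H] P. Hartman, *Ordinary Differential Equations*, Wiley, 1964.

[K] D. Kitson, *Finite and infinitesimal rigidity with polyhedral norms*, arXiv:1401.1336.

[KP] D. Kitson and S. C. Power, *The rigidity of infinite graphs*, arXiv:1310.1860.

[MU] S. Mazur and S. Ulam, *Sur les transformations isométriques d'espaces vectoriels normés*, C. R. Acad. Sci. Paris 194 (1932), 946–948.

[R] R. T. Rockafellar, *Convex Analysis*, Princeton University Press, 1970.
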